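\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{\bf Asymptotically tight bounds for almost-Fisher families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a form of Fisher's inequality, at most $n+1$ subsets of an $n$-set can have all their pairwise intersections of the same size. In 1999 Vu began the study of families in which each set is allowed $k$ exceptional intersections. Das, Sudakov and Vieira later placed the maximum size of such a family between roughly $kn/4$ and $2kn/3$. We combine the Gram matrix method that Horsley and Singh used for coverings with a new theorem on induced subgraphs with small components, and show that the maximum is $(\frac14+o(1))kn$ when $k \to \infty$ and $k \leq 2n-3$. For the smallest open case, $k=3$, we prove an upper bound of $2n+6$, which is within an additive constant of the truth for infinitely many $n$.
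\end{abstract}

\section{Introduction}

A \emph{set system} is a pair $(V,\B)$ in which $V$ is a nonempty finite set of \emph{points} and $\B$ is a set of subsets of $V$, called \emph{blocks}. Repeated blocks are not permitted. Given a nonnegative integer $\lambda$, the \emph{$\lambda$-exception graph} of $(V,\B)$ has vertex set $\B$, and distinct blocks $X$ and $Y$ are adjacent in it when $|X \cap Y| \neq \lambda$. The system is \emph{$k$-almost $\lambda$-Fisher} if this graph has maximum degree at most $k$. Let $f(n,k)$ be the largest number of blocks in a set system on $n$ points that is $k$-almost $\lambda$-Fisher for some $\lambda$.

Fisher's inequality \cite{Fis}, in the nonuniform version due to Majumdar \cite{Maj}, deals with $k=0$. It allows at most $n$ blocks when $\lambda \geq 1$, and clearly there are at most $n+1$ when $\lambda=0$. Since a graph of maximum degree $k$ is $(k+1)$-colourable, it follows that $f(n,k) \leq (k+1)(n+1)$. The problem of determining $f(n,k)$ goes back to Vu \cite{Vu}, who proved that $f(n,1) \leq 2n-2$ for $n \geq 3$ and showed that Hadamard matrices give equality. Das, Sudakov and Vieira \cite{DSV} showed that, for large $n$, the same bound holds for $k=2$, and that
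\begin{equation}\label{eq:DSV}
f(n,k) \leq (2n-2)\left\lceil \tfrac{k+1}{3} \right\rceil.
\end{equation}
They also solved the case $\lambda=0$, where for large $k$ the maximum is about $kn/4$.

Two problems remain from this work. The main one is to find the growth rate of $f(n,k)/n$ as a function of $k$, which lies between about $k/4$ and $2k/3$. The other is the case $k=3$, where $f(n,3)/n$ lies between about $2$ and $4$. We know of no improvement to \eqref{eq:DSV} in either case. In this paper we solve both problems by proving that
\[f(n,k) \leq \left(\tfrac14+o(1)\right)kn \quad\text{as $k \to \infty$,} \qquad\text{and}\qquad f(n,3) \leq 2n+6.\]
The first bound is uniform in $n$, and it needs only the average degree of the exception graph to be at most $k$.

Our approach comes from the lower bounds for coverings of Horsley \cite{Hor} and Horsley and Singh \cite{HorSin}, which develop Bose's proof \cite{Bos} of Fisher's inequality. They split a Gram matrix into a positive semidefinite part and a sparse remainder. They then find a large positive definite principal submatrix of the remainder, using a theorem of Caro and Tuza \cite{CarTuz} on induced subgraphs of small degree. To reach the constant $\frac14$ we need a different theorem on induced subgraphs, and this theorem answers a further question.

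That question is how many vertices can be kept in a graph with $m$ vertices and maximum degree $d$ if all the components that remain must have bounded size. Edwards and Farr \cite{EdwFar} showed that about $3m/(d+1)$ vertices can always be kept, and they later improved this somewhat \cite{EdwFar2}. Haxell, Pikhurko and Thomason \cite{HPT} showed that for even $d$ no more than about $4m/(d+2)$ can be guaranteed. We show that $(4-o(1))m/d$ vertices can always be kept as $d \to \infty$.

Section~\ref{sec:strategy} explains the method and supplies the linear algebra. Section~\ref{sec:three} treats $k=3$ and is independent of the sections that follow it. We prove the theorem on induced subgraphs in Section~\ref{sec:graphs} and deduce the bound for large $k$ in Section~\ref{sec:large}. Section~\ref{sec:tight} gives infinite families showing that the bounds are asymptotically tight.

\section{Strategy and preliminary results}\label{sec:strategy}

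In this section and the next, $(V,\B)$ is a set system with $n$ points and $G$ is its $\lambda$-exception graph. Let $A$ be its incidence matrix, with rows indexed by points and columns by blocks. We identify each block with its column in $A$, so that we may speak of affinely independent sets of blocks. As in \cite{Vu,DSV}, we write
\[A^TA=\lambda J+M,\]
where $J$ is the all-ones matrix. For $K \subseteq \B$, let $M[K]$ be the principal submatrix of $M$ indexed by $K$.

\begin{lemma}\label{lem:basic}
The matrix $M$ has the following properties.
\begin{itemize}[nosep]
\item[(i)] Its $(X,Y)$ entry is $|X \cap Y|-\lambda$. For $X \neq Y$, this is nonzero exactly when $X$ and $Y$ are adjacent in $G$.
\item[(ii)] $\rank(M) \leq n+1$.
\item[(iii)] If the entries of $x \in \mathbb{R}^{\B}$ sum to $0$, then $x^TMx=\|Ax\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The $(X,Y)$ entry of $A^TA$ is $|X \cap Y|$, which gives (i). Part (ii) holds because $\rank(A^TA) \leq n$ and $\rank(J) \leq 1$. Part (iii) holds because $Jx=0$.
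\end{proof}

As in \cite{HorSin}, we aim to select a large principal submatrix of $M$ whose rank we can certify. The certificate used there is diagonal dominance. This is not available to us, because an off-diagonal entry of $M$ can be as large as the diagonal entry in its row. We will instead select a block diagonal submatrix with small diagonal blocks. These can be controlled by the following well-known observation, which is often attributed to Odlyzko \cite{Odl}.

\begin{lemma}\label{lem:cube}
An affine subspace of $\mathbb{R}^V$ of dimension $r$ contains at most $2^r$ blocks. Consequently, $\rank(M[K]) \geq \log_2|K|$ for each nonempty $K \subseteq \B$.
\end{lemma}

\begin{proof}
There are $r$ coordinates whose values determine a point of the subspace. A block takes the value $0$ or $1$ in each of them, so the first claim holds.

Now let the affine hull of $K$ have dimension $r$, so that $r \geq \log_2|K|$, and choose $r+1$ affinely independent blocks in $K$. The vectors that are supported on these blocks and have entries summing to $0$ form a space of dimension $r$. By Lemma~\ref{lem:basic}(iii), $M[K]$ is positive definite on this space, and so $\rank(M[K]) \geq r$.
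\end{proof}

Say that sets $K_1,\ldots,K_t$ of vertices of a graph are \emph{separated} if they are pairwise disjoint and no edge joins two different ones. Our bound for large $k$ will come from the next lemma.

\begin{lemma}\label{lem:main}
If $K_1,\ldots,K_t$ are nonempty affinely independent sets of blocks that are separated in $G$, then $\sum_{i=1}^t(|K_i|-1) \leq n$.
\end{lemma}

\begin{proof}
Consider the vectors $x=x_1+\cdots+x_t$ in which each $x_i$ is supported on $K_i$ and has entries summing to $0$. They form a space of dimension $\sum_i(|K_i|-1)$. By Lemma~\ref{lem:basic}(i), $x_i^TMx_j=0$ whenever $i \neq j$. So, by Lemma~\ref{lem:basic}(iii),
\[\|Ax\|^2=x^TMx=\sum_{i=1}^t x_i^TMx_i=\sum_{i=1}^t\|Ax_i\|^2.\]
Affine independence makes the last sum positive unless $x=0$. Thus $A$ maps this space injectively into $\mathbb{R}^V$.
\end{proof}

For a vertex $v$ of a graph, let $N[v]$ consist of $v$ and its neighbours. For a set $K$ of vertices, let $N[K]=\bigcup_{v \in K}N[v]$. Both of our upper bounds are proved by repeatedly finding a set $K$ that contributes enough rank to justify deleting $N[K]$.

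\section{Bound for the case $k=3$}\label{sec:three}

When $k=3$ a suitable set $K$ can be found at a shortest cycle. Our reasoning about supports is of the kind used for zero forcing \cite{AIM}; see \cite{GenRau} for related bounds in graphs of bounded degree.

\begin{theorem}\label{thm:three}
For every positive integer $n$, $f(n,3) \leq 2n+6$.
\end{theorem}

\begin{proof}
Suppose $G$ has maximum degree at most $3$. Any two blocks of size $\lambda$ are adjacent, so there are at most four such blocks. Discard them, so that $M$ has no zero on its diagonal. By Lemma~\ref{lem:basic}(ii), it now suffices to prove that $\rank(M) \geq |\B|/2$. We use induction on $|\B|$, the empty case being trivial.

The row $r_v$ of $M$ indexed by a vertex $v$ of $G$ has support exactly $N[v]$. For $K \subseteq \B$, let $\rho(K)$ be the dimension of the span of $\{r_v:v \in K\}$. These rows vanish outside $N[K]$, and hence
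\[\rank(M) \geq \rho(K)+\rank(M[\B \setminus N[K]]).\]
So it is enough to find a nonempty set $K$ such that
\begin{equation}\label{eq:reducible}
|N[K]| \leq 2\rho(K).
\end{equation}
Note that $\rho(K) \geq \log_2|K|$ by Lemma~\ref{lem:cube}.

If a vertex $v$ has degree at most $1$, then $K=\{v\}$ satisfies \eqref{eq:reducible}. Otherwise, let $C$ be the vertex set of a shortest cycle and let $\ell=|C|$. The cycle has no chord, and each of its vertices has at most one neighbour outside $C$. Call the vertices of $N[C] \setminus C$ \emph{outer}, and let $p \leq \ell$ be their number. Let
\[Z=\Big\{x \in \mathbb{R}^C:\sum_{v \in C}x_vr_v=0\Big\}.\]
Then $\rho(C)=\ell-\dim Z$, so $K=C$ satisfies \eqref{eq:reducible} provided that
\begin{equation}\label{eq:cycle}
p \leq \ell-2\dim Z.
\end{equation}
We may therefore assume that $Z \neq \{0\}$. Considering the column of $M$ indexed by a vertex $u$ gives the following.
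\begin{itemize}
\item[$(*)$] If $x \in Z$, then no set $N[u]$ meets the support of $x$ in exactly one vertex.
\end{itemize}
Applying $(*)$ around the cycle shows that a nonzero $x \in Z$ cannot vanish at two consecutive vertices. Hence $\dim Z \leq 2$. Call an outer vertex \emph{simple} if it has only one neighbour in $C$. By $(*)$, every $x \in Z$ vanishes at that neighbour. In particular, $\dim Z=1$ if a simple outer vertex exists.

\smallskip\noindent\textbf{Case 1: $\ell \geq 5$.}
Every outer vertex is simple, since otherwise there would be a shorter cycle. If $p=0$, then \eqref{eq:cycle} holds because $\dim Z \leq 2$. If $p \geq 1$, then $\dim Z=1$. The $p$ vertices of $C$ that have outer neighbours are pairwise nonconsecutive, so $p \leq \ell/2 \leq \ell-2$ and \eqref{eq:cycle} holds.

\smallskip\noindent\textbf{Case 2: $\ell=4$.}
By $(*)$, a nonzero $x \in Z$ has at most one zero entry. Suppose $\dim Z=1$. Then at most one outer vertex is simple and at most four edges leave $C$, so $p \leq 2$ and \eqref{eq:cycle} holds.

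Suppose $\dim Z=2$. Then no outer vertex is simple. As there are no triangles, an outer vertex $u$ would have exactly two neighbours $a$ and $c$ in $C$. Some nonzero $x \in Z$ has $x_a=0$, and then $x_c \neq 0$, which contradicts $(*)$ at $u$. So $p=0$ and \eqref{eq:cycle} holds.

\smallskip\noindent\textbf{Case 3: $\ell=3$.}
Let $C=\{a,b,c\}$. Since $\rho(C) \geq 2$, we have $\dim Z=1$, and \eqref{eq:cycle} holds unless $p \geq 2$. Suppose $p \geq 2$. At most three edges leave $C$, so some outer vertex $z$ is simple, say with neighbour $c$. A nonzero $x \in Z$ then has support $\{a,b\}$. A second outer vertex $y$ is adjacent to $a$ or $b$, and hence to both by $(*)$. Thus
\[N[a]=N[b]=\{a,b,c,y\} \qquad\text{and}\qquad N[c]=\{a,b,c,z\}.\]
If $y$ is adjacent to $z$, then $K=\{a,b,c,y,z\}$ has $|N[K]| \leq 6$ and $\rho(K) \geq \lceil\log_2 5\rceil=3$. If not, then $K=\{c,a,y\}$ has $|N[K]| \leq 6$. In this case the rows $r_c,r_a,r_y$, restricted to the columns $z,c,y$, form a triangular matrix with nonzero diagonal, and so $\rho(K)=3$. Either way, \eqref{eq:reducible} holds.
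\end{proof}

Lov\'asz \cite{Lov} showed that the vertices of a graph of maximum degree at most $k$ can be partitioned into $t$ parts, each inducing a graph of maximum degree at most $\lfloor k/t \rfloor$. This is how \eqref{eq:DSV} is obtained from the case $k=2$ in \cite{DSV}. Taking $t=\lceil\frac{k+1}{4}\rceil$ and applying Theorem~\ref{thm:three} to each part gives a bound for every $k$.

\begin{corollary}\label{cor:all}
For all positive integers $n$ and $k$, $f(n,k) \leq (2n+6)\lceil\frac{k+1}{4}\rceil$.
\end{corollary}

\section{Separated sets in sparse graphs}\label{sec:graphs}

In this section $G$ is an arbitrary graph. Call a collection $\I$ of nonempty subsets of $V(G)$ \emph{extendable} if it contains every singleton and, for each $K \in \I$, all but at most $2^{|K|-1}$ vertices $v$ of $G$ satisfy both $v \notin K$ and $K \cup \{v\} \in \I$. Such a collection contains every pair of vertices. Its members that lie in an induced subgraph form an extendable collection for that subgraph.

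Let $\nu(v)=|N[v]|$. For a nonempty graph $G$, let $D(G)$ be the average of $\nu(v)$, which is one more than the average degree. For $S \subseteq V(G)$, define
\[p(S)=\sum_{v \in S}|N[v] \cap S|.\]
If $G$ has $m$ vertices and $D=D(G)$, then counting ordered pairs $(u,v)$ with $u \in N[v]$ gives
\begin{equation}\label{eq:pairs}
p(V(G) \setminus S)=mD-2\sum_{v \in S}\nu(v)+p(S).
\end{equation}

The constant $\frac14$ arises as follows. In a regular graph, deleting $S$ reduces the quantity $m/D$ by about $p(S)/D^2$. Suppose we build $K$ one vertex at a time, always choosing the next vertex from $S=N[K]$. If a typical vertex of $S$ has $\sigma D$ neighbours in $S$, then each step need enlarge $S$ by only $(1-\sigma)D$. This suggests that $p(S)/D^2$ is about $\sigma(1-\sigma)|K|$, which is at most $|K|/4$. Lemma~\ref{lem:growth} makes this precise for graphs that are nearly regular.

Given $0<\eps<\frac12$, let $j_0=\lceil 1/\eps \rceil$, let $L$ be the least integer with $\sum_{j=j_0+1}^{L}1/j \geq 4/\eps$, and let
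\begin{equation}\label{eq:constants}
\xi=\frac{\eps}{12L} \qquad\text{and}\qquad \eta=\left(\frac{\xi}{3}\right)^{L+1}.
\end{equation}
Note that $\eta \leq \xi \leq \eps/12$ and $\xi/\eta \geq 2^L$. With $D=D(G)$, define the \emph{cost} of $S \subseteq V(G)$ to be
\[c(S)=p(S)+2\sum_{v \in S}\big((1+\eta)D-\nu(v)\big).\]

\begin{lemma}\label{lem:growth}
Let $G$ be a nonempty graph with $D=D(G) \geq 1/\eta$ and $\nu(v) \leq (1+\eta)D$ for each vertex $v$. Let $\I$ be an extendable collection for $G$. Then some $K \in \I$ satisfies $j_0 \leq |K| \leq L$ and
\[c(N[K]) \leq \left(\tfrac14+2\eps\right)|K|D^2.\]
\end{lemma}

\begin{proof}
Let $m=|V(G)|$. We first identify the vertices of low degree and those close to them. Let $U_0=\{v:\nu(v)<(1-\xi)D\}$. The numbers $(1+\eta)D-\nu(v)$ are nonnegative, sum to $\eta Dm$, and exceed $\xi D$ on $U_0$. Hence $|U_0| \leq \eta m/\xi$. For $0 \leq i<L$, let
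\[U_{i+1}=U_i \cup \{v:|N[v] \cap U_i|>\xi D\}.\]
Since $\sum_v|N[v] \cap U_i|=\sum_{u \in U_i}\nu(u) \leq 2D|U_i|$, we have $|U_{i+1}| \leq (3/\xi)|U_i|$. So $|U_L| \leq m/3$ by \eqref{eq:constants}.

We now choose distinct vertices $v_1,\ldots,v_L$ such that $v_j \notin U_{L-j+1}$ and $K_j=\{v_1,\ldots,v_j\} \in \I$ for each $j$. Write $S_j=N[K_j]$. Take any $v_1 \notin U_L$, and suppose that $v_1,\ldots,v_j$ have been chosen. For each $i \leq j$ we have $|N[v_i] \cap U_{L-i}| \leq \xi D$ and $U_{L-j} \subseteq U_{L-i}$. Also, $v_1 \notin U_0$. Therefore
\begin{equation}\label{eq:sizes}
|S_j \cap U_{L-j}| \leq j\xi D \qquad\text{and}\qquad D/2 \leq |S_j| \leq 2jD.
\end{equation}
For $j<L$, call $v \in S_j$ \emph{available} if $v \notin U_{L-j} \cup K_j$ and $K_j \cup \{v\} \in \I$. As $\xi D \geq 2^L$, the number of vertices of $S_j$ that are not available is at most
\[j\xi D+2^{j-1} \leq L\xi D=\eps D/12.\]
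This is less than $|S_j|$. Let $v_{j+1}$ be an available vertex for which $|N[v_{j+1}] \cap S_j|$ is largest. Each unavailable vertex contributes at most $2D$ to $p(S_j)$, so
\[|N[v_{j+1}] \cap S_j| \geq \frac{p(S_j)-\eps D^2/6}{|S_j|} \geq \frac{p(S_j)}{|S_j|}-\frac{\eps D}{3}.\]
Because $\nu(v_{j+1}) \leq (1+\eta)D$ and $\eta \leq \eps/6$, it follows that
\begin{equation}\label{eq:recurrence}
|S_{j+1}| \leq |S_j|+\left(1+\frac{\eps}{2}\right)D-\frac{p(S_j)}{|S_j|}.
\end{equation}

We claim that $p(S_j) \leq (\frac14+\eps)jD^2$ for some $j \in \{j_0,\ldots,L-1\}$. Suppose not, and let $y_j=|S_j|/(jD)$, so that $0<y_j \leq 2$. For each $j$ in this range, \eqref{eq:recurrence} and the inequality of arithmetic and geometric means give
\[(j+1)(y_{j+1}-y_j) \leq 1+\frac{\eps}{2}-y_j-\frac{1+4\eps}{4y_j} \leq 1+\frac{\eps}{2}-\sqrt{1+4\eps} \leq -\frac{\eps}{2}.\]
Hence $y_L \leq 2-\frac{\eps}{2}\sum_{j=j_0+1}^{L}1/j \leq 0$. This contradiction proves the claim.

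Fix $j$ as in the claim. The quantity $(1+\eta)D-\nu(v)$ is at most $2\xi D$ outside $U_0$ and at most $2D$ on $U_0$. Since $U_0 \subseteq U_{L-j}$, \eqref{eq:sizes} gives
\[2\sum_{v \in S_j}\big((1+\eta)D-\nu(v)\big) \leq 2(2jD \cdot 2\xi D+j\xi D \cdot 2D)=12\xi jD^2 \leq \eps jD^2.\]
So $K=K_j$ has the required properties.
\end{proof}

To deal with general graphs we use induction with a convex function of the average degree, as in Shearer's argument for triangle-free graphs \cite{She}. The function is chosen so that a vertex whose degree is too large for Lemma~\ref{lem:growth} can be deleted without loss.

\begin{theorem}\label{thm:graph}
For each $\delta \in (0,1)$ there are constants $L$ and $d_0$ with the following property. Let $d \geq d_0$, let $G$ be a graph with $m$ vertices and average degree at most $d$, and let $\I$ be an extendable collection for $G$. Then there are separated sets $K_1,\ldots,K_t \in \I$, each of size at most $L$, such that
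\[\sum_{i=1}^t(|K_i|-1) \geq \frac{(4-\delta)m}{d}-1.\]
\end{theorem}

\begin{proof}
Choose $\eps \in (0,\frac12)$ so that $\gamma=4(1-\eps)/(1+8\eps)$ exceeds $4-\delta$, and let $j_0$, $L$ and $\eta$ be as above. For $x>0$ define
\[g(x)=\frac{\gamma}{x+(8/\eta)x^{1-\eta/2}}.\]
The denominator is positive, increasing and concave, so $g$ is decreasing and convex. We also have $g(x) \leq \gamma/x$, and $xg(x) \to \gamma$ as $x \to \infty$. Differentiating shows that $\kappa(x)=-xg'(x)/g(x)$ lies in $[1-\frac{\eta}{2},1]$, and hence $1/\kappa(x) \leq 1+\eta$.

Let $\Phi(G)=mg(D(G))$, with $\Phi(G)=0$ if $m=0$. Let $\psi(G)$ be the largest value of $\sum_i(|K_i|-1)$ over all separated collections of members of $\I$ of size at most $L$, the empty collection included. We will prove, for every graph and every extendable collection, that
\begin{equation}\label{eq:induction}
\psi(G) \geq \Phi(G)-1.
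\end{equation}
This suffices, because if $G$ has average degree at most $d$ and $d$ is large enough, then $\Phi(G) \geq mg(d+1) \geq (4-\delta)m/d$.

We use induction on $m$, the case $m=0$ being trivial. Write $D=D(G)$ and $\kappa=\kappa(D)$. Let $S \subseteq V(G)$ and $m'=m-|S|$. By the convexity of $g$,
\[\Phi(G-S) \geq m'g(D)+g'(D)\big(p(V(G) \setminus S)-m'D\big),\]
and this also holds when $m'=0$. Substituting \eqref{eq:pairs}, we obtain
\begin{align}
\Phi(G)-\Phi(G-S) &\leq \frac{\kappa g(D)}{D}\Big(\Big(1+\frac{1}{\kappa}\Big)D|S|-2\sum_{v \in S}\nu(v)+p(S)\Big)\nonumber\\
&\leq \frac{\kappa g(D)}{D}\big(c(S)-\eta D|S|\big).\label{eq:loss}
\end{align}

\smallskip\noindent\textbf{Case 1: $D<1/\eta$.}
By Tur\'an's theorem, $G$ has an independent set of size at least $m/D$. Dividing it into pairs, with at most one vertex left over, shows that $\psi(G) \geq m/(2D)-\frac12$. As $D \geq 1$ and $\gamma<4$, we have $g(D) \leq \eta/2 \leq 1/(2D)$. So \eqref{eq:induction} holds.

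\smallskip\noindent\textbf{Case 2: $D \geq 1/\eta$ and $\nu(v)>(1+\eta)D$ for some vertex $v$.}
Here $c(\{v\})<1 \leq \eta D$, so $\Phi(G-v) \geq \Phi(G)$ by \eqref{eq:loss}. Since $\psi(G) \geq \psi(G-v)$, \eqref{eq:induction} follows by induction.

\smallskip\noindent\textbf{Case 3: $D \geq 1/\eta$ and $\nu(v) \leq (1+\eta)D$ for every vertex $v$.}
Let $K$ be given by Lemma~\ref{lem:growth}, and let $S=N[K]$. We have $\kappa g(D)/D \leq \gamma/D^2$ and $|K| \geq 1/\eps$, so \eqref{eq:loss} gives
\[\Phi(G)-\Phi(G-S) \leq \gamma\left(\tfrac14+2\eps\right)|K|=(1-\eps)|K| \leq |K|-1.\]
No edge joins $K$ to $G-S$. Thus $\psi(G) \geq \psi(G-S)+|K|-1$, and \eqref{eq:induction} again follows by induction.
\end{proof}

\begin{corollary}\label{cor:fragment}
For each $\delta \in (0,1)$ there are constants $L$ and $d_0$ such that, for $d \geq d_0$, every graph with $m$ vertices and average degree at most $d$ has an induced subgraph on at least $(4-\delta)m/d$ vertices in which each component has at most $L$ vertices.
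\end{corollary}

\begin{proof}
The collection of all nonempty sets of vertices is extendable, because $j \leq 2^{j-1}$ for $j \geq 1$. Apply Theorem~\ref{thm:graph} to it. If $t \geq 1$, take the subgraph induced by $K_1 \cup \cdots \cup K_t$. If $t=0$, then $(4-\delta)m/d \leq 1$ and a single vertex suffices.
\end{proof}

\section{Bounds for large $k$}\label{sec:large}

Our main result now follows by applying Theorem~\ref{thm:graph} to the exception graph.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is a constant $k_0$ such that the following holds for all real $k \geq k_0$ and all integers $n \geq 1$ and $\lambda \geq 0$. If a set system on $n$ points has a $\lambda$-exception graph of average degree at most $k$, then it has at most $(\frac14+\eps)kn$ blocks. In particular, $f(n,k) \leq (\frac14+\eps)kn$ for all integers $k \geq k_0$.
\end{theorem}

\begin{proof}
Choose $\delta \in (0,1)$ with $(1+\delta)/(4-\delta) \leq \frac14+\eps$. Let $d_0$ be given by Theorem~\ref{thm:graph}, and let $k_0=\max(d_0,2^{2+1/\delta})$. Suppose the system has $m$ blocks. If $n \leq 1/\delta$, then $m \leq 2^n \leq k/4$, so we may assume that $n>1/\delta$.

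Let $\I$ consist of the nonempty affinely independent sets of blocks. If $K \in \I$, then every block $X$ outside the affine hull of $K$ satisfies $X \notin K$ and $K \cup \{X\} \in \I$. By Lemma~\ref{lem:cube}, this hull contains at most $2^{|K|-1}$ blocks. So $\I$ is extendable. Theorem~\ref{thm:graph} and Lemma~\ref{lem:main} together give $(4-\delta)m/k-1 \leq n$, and therefore
\[m \leq \frac{k(n+1)}{4-\delta} \leq \frac{1+\delta}{4-\delta}\,kn \leq \left(\tfrac14+\eps\right)kn.\qedhere\]
\end{proof}

Because only the average degree is restricted, we also learn how many exceptional pairs must occur when Fisher's bound is exceeded by a large factor.

\begin{corollary}\label{cor:pairs}
For each $\eps>0$ there is a constant $C$ such that, for every $\lambda$, any set system with $n$ points and $m>Cn$ blocks has at least $2m^2/((1+4\eps)n)$ unordered pairs of distinct blocks whose intersection does not have size $\lambda$.
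\end{corollary}

\begin{proof}
Let $C=(\frac14+\eps)k_0$, and let $k$ be the average degree of the $\lambda$-exception graph. Theorem~\ref{thm:main} shows first that $k>k_0$, and then that $k \geq 4m/((1+4\eps)n)$. The graph has $mk/2$ edges.
\end{proof}

\section{Infinite families approaching the bounds}\label{sec:tight}

We finish by comparing our bounds with known constructions. Part (a) of the next lemma is the Hadamard construction of \cite{Vu}, and part (b) is a simple form of the construction for $\lambda=0$ in \cite{DSV}.

\begin{lemma}\label{lem:constructions}
Let $n$ and $k$ be positive integers.
\begin{itemize}[nosep]
\item[(a)] If $n \geq 4$ and there is a Hadamard matrix of order $n$, then $f(n,k) \geq 2n-2$.
\item[(b)] If $k \leq 2n-3$, then $f(n,k) \geq kn/4$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), normalise the matrix so that its first row is all ones. From each other row form two blocks, namely the positions of its positive entries and the positions of its negative entries. Blocks from different rows meet in exactly $n/4$ points, so the system is $1$-almost $(n/4)$-Fisher.

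For (b), let $r=\lfloor k/2 \rfloor+1$, so that $r \leq n-1$. Take as blocks the edges of a graph on $n$ vertices with maximum degree at most $r$ and with $\lfloor rn/2 \rfloor \geq kn/4$ edges. Each block meets at most $2(r-1) \leq k$ others, so the system is $k$-almost $0$-Fisher.
\end{proof}

\begin{theorem}\label{thm:tight}
The following hold.
\begin{itemize}[nosep]
\item[(a)] $f(n,3)=(2+o(1))n$ as $n \to \infty$. Moreover, $2n-2 \leq f(n,3) \leq 2n+6$ whenever $n \geq 4$ is the order of a Hadamard matrix.
\item[(b)] $f(n,k)=(\frac14+o(1))kn$ as $k \to \infty$, uniformly over all $n$ with $2n-3 \geq k$.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:constructions} with Theorems~\ref{thm:three} and~\ref{thm:main}. For the first claim in (a), note also that $f(n,3)$ is nondecreasing in $n$. Paley's Hadamard matrices have order $q+1$ for each prime $q \equiv 3 \pmod 4$, and the ratio of consecutive such primes tends to $1$.
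\end{proof}

The graphs in the proof of Lemma~\ref{lem:constructions}(b) also show that the constant $2$ in Corollary~\ref{cor:pairs} cannot be increased. Line graphs do the same for the constant $4$ in Corollary~\ref{cor:fragment} (compare \cite{ADOV,HPT}). Indeed, let $H$ be an $r$-regular graph with $m$ edges and girth greater than $L$. Its line graph is regular of degree $d=2r-2$. Any induced subgraph of the line graph whose components have at most $L$ vertices corresponds to a forest in $H$, and so has fewer than $|V(H)|=4m/(d+2)$ vertices.

We have not tried to optimise $k_0$, and for moderate $k$ Corollary~\ref{cor:all} is the more useful bound. Our results do not determine the limiting behaviour of $f(n,k)/n$ for any individual $k \geq 4$. Nor do they settle the partition version of Corollary~\ref{cor:fragment}, studied in \cite{ADOV,HST}. This asks whether every graph of maximum degree $d$ can be split into $(\frac14+o(1))d$ induced subgraphs whose components have bounded size.

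\end{document}
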